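# All ideals of twisted higher-rank graph algebras, and the finite–infinite dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims classified the gauge-invariant ideals of the C\*-algebra of a finitely aligned $k$-graph. We classify all closed ideals, with explicit generators, in every twisted relative Cuntz–Krieger algebra of such a graph. We list the primitive ideals without repetition and determine exactly when all ideals are gauge-invariant. When they are, we characterise pure infiniteness. In particular, every simple higher-rank graph algebra, twisted or not, is stably finite or purely infinite.

## 1. Previous results and what is new

For a finitely aligned $k$-graph $\Lambda$, Sims [S] described the lattice of gauge-invariant ideals of $C^*(\Lambda)$. He also gave a sufficient condition (D) for all ideals to be gauge-invariant, and sufficient conditions for simplicity and pure infiniteness. The strongest later results known to me are the following.

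**Ideals.** Sims, Whitehead and Whittaker [SWW] extended the gauge-invariant classification to twisted relative algebras $C^*(\Lambda,c;\mathcal E)$. For untwisted row-finite graphs without sources, Robertson and Sims [RoS] found the sharp form of (D). For the same graphs, Carlsen, Kang, Shotwell and Sims [CKSS] listed the primitive ideals.

Following Brix, Carlsen and Sims [BCS], Christensen and Neshveyev [CN1] described the primitive spectrum for amenable étale groupoids with abelian isotropy. This determines the ideals of all untwisted $k$-graph algebras, and they make the answer explicit for row-finite graphs without sources. They later treated isotropy of local polynomial growth [CN2] and self-similar $k$-graphs [CN3]. With a twist, simplicity has been characterised for row-finite graphs without sources [KPS] and for Deaconu–Renault groupoids [ABS].

**Pure infiniteness.** It has been conjectured that simple $k$-graph algebras are stably finite or purely infinite; see [aH]. This is known for unital algebras [PSS], and under regularity assumptions on the type semigroup [PSS, RaS, BL, KMP]. Elek and Timár [ET] recently proved a dichotomy for minimal amenable *principal* Cantor groupoids. Groupoids of $k$-graphs need not be principal. For recent sufficient conditions in the non-simple case, see [P].

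**New results.** We allow every finitely aligned $\Lambda$, every twist $c$ and every $\mathcal E$.

- Theorem A removes the words "gauge-invariant" from the main theorems of [S] and [SWW], and gives generators for each ideal.
- Theorem B lists the primitive ideals and replaces (D) by a necessary and sufficient condition. The group that governs the answer is not determined by the periodicity groups and the restriction of the twist to them (Example 6.1).
- Theorem C proves the dichotomy conjecture and a non-simple form of it, with no assumption on the type semigroup.

For $c=1$, the bijection in Theorem A and the list in Theorem B can be deduced from [CN1], and I claim no novelty for that case. One could also approach the twisted bijection by applying [CN2] to a central extension of the path groupoid. The proofs below are direct and use neither paper.

## 2. Statements

We use the $k$-graph notation of [S]. Let $\Lambda$ be a nonempty countable finitely aligned $k$-graph, let $c$ be a normalised $\mathbb T$-valued 2-cocycle on $\Lambda$, and let $\mathcal E\subset\operatorname{FE}(\Lambda)$. The algebra $A=C^*(\Lambda,c;\mathcal E)$ is universal for partial isometries $s_\lambda$ such that the $s_v$, $v\in\Lambda^0$, are orthogonal projections and, with $q_\lambda=s_\lambda s_\lambda^*$,
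$$s_\mu s_\nu=c(\mu,\nu)s_{\mu\nu}\quad(s(\mu)=r(\nu)),\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},$$
$$q_\mu q_\nu=\sum_{\lambda\in\operatorname{MCE}(\mu,\nu)}q_\lambda,\qquad \prod_{\lambda\in E}(s_{r(E)}-q_\lambda)=0\quad(E\in\mathcal E).$$
The algebra $C^*(\Lambda)$ is the case $c=1$, $\mathcal E=\operatorname{FE}(\Lambda)$. The gauge action is $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$. Ideals are closed and two-sided. The symbol $\perp$ denotes annihilators for the pairing of $\mathbb Z^k$ with $\mathbb T^k$.

A *path* $x$ may have any degree $d(x)\in(\mathbb N\cup\{\infty\})^k$. Its segments are written $x(m,n)$ and its shifts $\sigma^mx$. Its *orbit* $[x]$ consists of the paths $y$ with $\sigma^mx=\sigma^ny$ for some $m,n$.

Let $X$ be the set of paths $x$ such that, for each $E\in\mathcal E$, every $y\in[x]$ with $r(y)=r(E)$ begins with an element of $E$. For $C^*(\Lambda)$ this is the boundary-path space. Give $X$ the topology generated by cylinder sets and their complements.

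As recalled in §3, $D=C^*(q_\lambda:\lambda\in\Lambda)$ equals $C_0(X)$. We identify the set $\mathcal B$ of its projections with the compact open subsets of $X$. The gauge-invariant ideals are the ideals $I_Y$ generated by $C_0(X\setminus Y)$, where $Y$ is closed and *invariant*, meaning a union of orbits. Put $A_Y=A/I_Y$.

### The ideal lattice

The *period group* of $x$ is $P_x=\{m-n:\sigma^mx=\sigma^nx\}$.

**Definition.** A *phased path* is a triple $\phi=(x,S,\chi)$, where $x\in X$, $S$ is a subgroup of $P_x$, and $\chi$ is a $\mathbb T$-valued function on $\{(m,n):\sigma^mx=\sigma^nx,\ m-n\in S\}$ satisfying
$$\begin{aligned}\chi(l,m)\chi(m,n)&=\chi(l,n),\\ \chi(m+j,n+j)&=\overline{c(x(0,m),\alpha)}\,c(x(0,n),\alpha)\,\chi(m,n),\qquad\alpha=x(m,m+j).\end{aligned}\tag{1}$$
Put $\phi(x(0,m),x(0,n))=\chi(m,n)$ when the right side is defined, and $\phi(\mu,\nu)=0$ for all other pairs with $s(\mu)=s(\nu)$. Let $\Phi$ be the space of phased paths, with the topology of pointwise convergence of these functions.

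There are three operations on phased paths.

- For $z\in\mathbb T^k$, the phased path $z\phi$ replaces $\chi(m,n)$ by $z^{m-n}\chi(m,n)$.
- For a subgroup $S'\le S$, the phased path $\phi|_{S'}$ is obtained by restriction.
- If $s(\lambda)=r(x)$, then $\lambda\phi$ is the phased path over $\lambda x$ with group $S$ determined by $(\lambda\phi)(\lambda\mu,\lambda\nu)=\overline{c(\lambda,\mu)}c(\lambda,\nu)\phi(\mu,\nu)$.

Call $C\subset\Phi$ *admissible* if it is closed and the following hold for all $\phi,\lambda,S'$ as above:

- **(I)** $\phi\in C$ if and only if $\lambda\phi\in C$.
- **(S)** $\phi|_{S'}\in C$ if and only if $z\phi\in C$ for all $z\in(S')^\perp$.

A *test* $\tau$ consists of a set $q\in\mathcal B$, a number $\varepsilon>0$, and finitely many triples $(t_i,\mu_i,\nu_i)$ with $t_i\in\mathbb T$ and $s(\mu_i)=s(\nu_i)$. It *rejects* $\phi=(x,S,\chi)$ if $x\notin q$, or if for some $i$ we have $\phi(\mu_i,\nu_i)\ne0$ and $|t_i\phi(\mu_i,\nu_i)-1|\ge\varepsilon$. Put
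$$u_i=t_i\,q\,s_{\mu_i}s_{\nu_i}^*\,q,\qquad b_\tau=\Big(\varepsilon^2q-\sum_i(q-u_i)^*(q-u_i)\Big)_+ .$$
Let $J_C$ be the ideal generated by the $b_\tau$ for which $\tau$ rejects every element of $C$.

**Theorem A.** *Each $\phi\in\Phi$ defines a state of $A$ by $\phi(s_\mu s_\nu^*)=\phi(\mu,\nu)$. The map*
$$I\longmapsto C_I=\{\phi\in\Phi:\phi(I)=0\}$$
*is an order-reversing isomorphism from the lattice of all ideals of $A$ onto the lattice of admissible sets. Its inverse is $C\mapsto J_C$.*

The gauge-invariant ideal $I_Y$ corresponds to $\{(x,S,\chi):x\in Y\}$. So the ideals classified in [S] and [SWW] are those whose admissible sets ignore the phases.

### Primitive ideals

A *monomial* is a product of elements $s_\lambda$, $s_\lambda^*$ and members of $\mathcal B$, times a scalar in $\mathbb T$. A nonzero monomial $u$ has a degree $d(u)\in\mathbb Z^k$.

An *almost central cycle over $Y$* is a nonzero monomial $u\in A_Y$ such that $u^*u=uu^*=:q$ and
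$$\|uv-vu\|\le\tfrac12\quad\text{for every monomial }v\in qA_Yq.$$
Let $Z(Y)$ be the set of degrees of these cycles. For an ideal $I$, define the closed invariant set $Y(I)$ by $I\cap D=C_0(X\setminus Y(I))$.

**Theorem B.**

1. *The sets $Y(P)$, for $P$ primitive, are exactly the orbit closures. For an orbit closure $Y$, the set $Z(Y)$ is a subgroup of $\mathbb Z^k$, and $\mathbb T^k$ acts transitively on $\{P\in\operatorname{Prim}A:Y(P)=Y\}$ with stabiliser $Z(Y)^\perp$. Hence $\operatorname{Prim}A$ is in bijection with $\bigsqcup_Y\widehat{Z(Y)}$.*
2. *All ideals of $A$ are gauge-invariant if and only if there is no almost central cycle of nonzero degree over any closed invariant set.*
3. *$A$ is simple if and only if every orbit is dense and $Z(X)=\{0\}$.*

### Pure infiniteness

An *invariant content* is a finitely additive map $m:\mathcal B\to[0,\infty]$ with $m(\emptyset)=0$, such that $m(\lambda U)=m(U)$ whenever all paths in $U$ have range $s(\lambda)$. This notion does not involve $c$.

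**Theorem C.**

1. *Let $0\ne e\in\mathcal B$. If some invariant content has $m(e)=1$, then $eAe$ has a tracial state. Otherwise $e$ is properly infinite.*
2. *Suppose that the equivalent conditions of Theorem B(2) hold. Then $A$ is purely infinite if and only if every invariant content takes only the values $0$ and $\infty$.*
3. *If $A$ is simple, then it is stably finite or purely infinite.*

I do not know whether the hypothesis in (2) can be dropped.

## 3. Monomials and gauge-invariant ideals

This section collects essentially known facts from [RSY, S, SWW] in the form we need. From now on, $A$ may be any quotient of $\mathcal T=C^*(\Lambda,c;\emptyset)$ by a gauge-invariant ideal, and $X$ denotes the spectrum of $D$. Thus everything we prove also applies to each $A_Y$. We check below that the two definitions of $X$ agree.

The relations give
$$s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in\operatorname{MCE}(\mu,\nu)}\overline{c(\mu,\alpha)}c(\nu,\beta)\,s_\alpha s_\beta^* .\tag{2}$$
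The set $\mathcal B$ is the countable Boolean ring generated by the $q_\lambda$, and it contains an approximate unit for $A$. By (2), every monomial is a linear combination of elements $s_\mu s_\nu^*$ of the same degree.

For a character of $D$, the set of $\lambda$ with $q_\lambda\mapsto1$ is nonempty, directed and closed under initial segments. It is therefore the set of initial segments of a unique path, so $X$ is a space of paths. For $\mathcal T$, every path occurs. Finite paths arise from basis vectors in the representation $s_\lambda\delta_\mu=c(\lambda,\mu)\delta_{\lambda\mu}$ on $\ell^2(\Lambda)$, and the others are limits of these.

Conjugation by $s_\lambda$ or $s_\lambda^*$ maps $\mathcal B$ into $\mathcal B$. So each monomial $u$ is a partial isometry and induces a homeomorphism $x\mapsto u\cdot x$ from $u^*u\in\mathcal B$ onto $uu^*\in\mathcal B$, with $s_\lambda\cdot x=\lambda x$. The orbits of these maps are the sets $[x]$. We say $u$ *fixes* $x$ if $x\in u^*u$ and $u\cdot x=x$. "For small $q$" means for all sufficiently small $q\in\mathcal B$ containing $x$.

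**Lemma 3.1.** *Let $u$ be a monomial. If $u$ does not fix $x$, then $quq=0$ for small $q$. If $u$ fixes $x$, then there are $t\in\mathbb T$ and $m,n$ with $\sigma^mx=\sigma^nx$ such that*
$$uq=t\,u_{m,n}\,q\ \text{ for small }q,\qquad\text{where }u_{m,n}=s_{x(0,m)}s_{x(0,n)}^* .$$
*If also $d(u)=0$, then $uq=tq$ for small $q$.*

*Proof.* The first statement holds because $X$ is Hausdorff.

If $x\in u^*u$, then $uq=ts_\mu s_\nu^*q$ for small $q$, for some $t,\mu,\nu$. This follows by induction on the number of factors of $u$. Left multiplication by $s_\lambda$ or by a projection is immediate. For $s_\lambda^*$, formula (2) gives terms with orthogonal initial projections, and we keep the one whose initial projection contains $x$.

If $u$ fixes $x$, then $x=\nu y=\mu y$ for some path $y$. This gives the remaining statements. ∎

**Lemma 3.2.** *Every finite set of degree-zero monomials lies in a finite-dimensional C\*-subalgebra spanned by a system of matrix units that are degree-zero monomials.*

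*Proof.* By [RSY, Lemma 3.2], every finite subset of $\Lambda$ lies in a finite set $E$ with the following property: if $\lambda,\mu,\rho\in E$, if $\lambda$ and $\mu$ have the same degree and source, and if $\mu\alpha\in\operatorname{MCE}(\mu,\rho)$, then $\lambda\alpha\in E$.

Such an $E$ is closed under minimal common extensions. For $\lambda\in E$, the projection
$$\Delta_\lambda=s_{s(\lambda)}\prod_{\lambda\alpha\in E,\ d(\alpha)\neq0}(s_{s(\lambda)}-q_\alpha)$$
depends only on $d(\lambda)$ and $s(\lambda)$. For $\lambda,\mu\in E$ with the same degree and source, put $\Theta_{\lambda,\mu}=s_\lambda\Delta_\lambda s_\mu^*$.

The projection $\Theta_{\lambda,\lambda}$ is the set of paths whose largest initial segment in $E$ is $\lambda$. These sets are disjoint, so the nonzero $\Theta_{\lambda,\mu}$ are matrix units. Also $q_\mu=\sum_{\mu\alpha\in E}\Theta_{\mu\alpha,\mu\alpha}$, whence
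$$s_\lambda s_\mu^*=\sum_{\mu\alpha\in E}c(\lambda,\alpha)\overline{c(\mu,\alpha)}\,\Theta_{\lambda\alpha,\mu\alpha}.$$
Taking $E$ large enough proves the lemma. ∎

**Lemma 3.3.** *For every ideal $I$ we have $I\cap A^\gamma\subset I_{Y(I)}=\bigcap_z\gamma_z(I)$. For every closed invariant $Y$ we have $Y(I_Y)=Y$.*

*Proof.* The algebras in Lemma 3.2 form a directed family with dense union in $A^\gamma$, and their diagonal matrix units lie in $\mathcal B$. Hence $I\cap A^\gamma$ is generated by $I\cap\mathcal B$.

A gauge-invariant ideal $J$ is generated by $J\cap A^\gamma$, because averaging over $\mathbb T^k$ is faithful on the quotient by the ideal so generated. Applying this to $J=\bigcap_z\gamma_z(I)$ proves the first statement.

The ideal $I_Y$ is the closed span of monomials whose initial projections miss $Y$. By Cauchy–Schwarz, any state extending evaluation at a point of $Y$ vanishes on $I_Y$. This proves the second statement. ∎

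Apply the lemma to $\mathcal T$. The kernel of $\mathcal T\to C^*(\Lambda,c;\mathcal E)$ is $I_Y$, where $Y$ is the largest closed invariant set missing all the projections $\prod_{\lambda\in E}(s_{r(E)}-q_\lambda)$, $E\in\mathcal E$. This $Y$ is the space $X$ of §2.

## 4. Phased paths as states

Say that two monomials fixing $x$ have the same *germ* if $uq=u'q$ for small $q$. The germs $[u]$ form a group $\Gamma_x$. By Lemma 3.1, the degree gives a central extension
$$1\to\mathbb T\to\Gamma_x\to P_x\to0.$$
Write $\Gamma_{x,S}$ for the preimage of $S\le P_x$. There is a bicharacter $\omega$ on $P_x$ with $[v^*uv]=\omega(d(u),d(v))[u]$. Put
$$R_x=\{p\in P_x:\omega(p,\cdot)=1\},$$
so that $\Gamma_{x,R_x}$ is the centre of $\Gamma_x$.

The germs $[u_{m,n}]$ satisfy the relations (1). Two pairs $(m,n)$ and $(m',n')$ with the same difference can be shifted to a common pair, with first entry $m\vee m'$. Similarly, any two pairs can be shifted to the form $(l,m)$, $(m,n)$.

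It follows that $t[u_{m,n}]\mapsto t\chi(m,n)$ identifies the solutions of (1) with the homomorphisms $\Gamma_{x,S}\to\mathbb T$ that are the identity on $\mathbb T$. We call this homomorphism $\chi$ too. If it exists, then $\Gamma_{x,S}$ is abelian, since commutators lie in $\mathbb T$. Because $\mathbb T$ is divisible, $\chi$ extends to any larger abelian subgroup.

Call $(x,S,\chi)$ *maximal* if $\Gamma_{x,S}$ is a maximal abelian subgroup of $\Gamma_x$. Maximal phased paths exist over every $x$, and they have $S\supset R_x$.

**Proposition 4.1.** *For $(x,S,\chi)\in\Phi$ there is a state $\phi$ given on monomials by*
$$\phi(u)=\begin{cases}\chi([u])&\text{if $u$ fixes $x$ and }d(u)\in S,\\0&\text{otherwise.}\end{cases}$$
*This identifies $\Phi$ homeomorphically with the set of states that map all monomials into $\mathbb T\cup\{0\}$, in the weak\* topology.*

*Proof.* Let $e_x=\inf\{q\in\mathcal B:x\in q\}\in A^{**}$. It is nonzero because evaluation at $x$ extends to a state. If $u$ does not fix $x$, then $e_xue_x=0$. If it does, then $u$ commutes with $e_x$. The map $[u]\mapsto ue_x$ is a unitary representation of $\Gamma_x$ in $e_xA^{**}e_x$.

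The degree maps $\ker\chi$ isomorphically onto $S$. So we obtain a unitary representation $(w_p)_{p\in S}$ with $\gamma_z^{**}(w_p)=z^pw_p$. Its spectrum is a nonempty translation-invariant subset of $\widehat S$, hence all of $\widehat S$. There is therefore a state $\rho$ of $e_xA^{**}e_x$ with $\rho(w_p)=1$ for all $p\in S$. The required state is
$$\phi(a)=\int_{S^\perp}\rho\big(e_x\gamma_z(a)e_x\big)\,dz .$$

Conversely, let a state $\phi$ map monomials into $\mathbb T\cup\{0\}$. It is $\{0,1\}$-valued on $\mathcal B$, so it restricts on $D$ to evaluation at some $x$. Then $\phi(a)=\phi(qaq)$ whenever $x\in q$. Thus $\phi$ kills the monomials that do not fix $x$, and depends only on the germs of the others.

Now $|\phi(u)|=1$ exactly when the GNS vector is an eigenvector of $u$ with unimodular eigenvalue. The germs of such $u$ form a subgroup containing $\mathbb T$, on which $\phi$ is multiplicative. This gives $S$ and $\chi$.

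The topologies agree because the $s_\mu s_\nu^*$ span a dense subspace. ∎

For $\phi$ over $x$ and a monomial $v$ with $x\in v^*v$, put $v\cdot\phi=\phi(v^*\,\cdot\,v)$. This is a phased path over $v\cdot x$ with the same group. In terms of states, the three operations are
$$z\phi=\phi\circ\gamma_z,\qquad \lambda\phi=s_\lambda\cdot\phi,\qquad \phi|_{S'}=\int_{(S')^\perp}z\phi\,dz.\tag{3}$$
Condition (I) says that $C$ is invariant under all the maps $\phi\mapsto v\cdot\phi$.

Let $(\pi_\phi,\xi)$ be the GNS representation of $\phi$, and put $K_\phi=\ker\pi_\phi$. An ideal $I$ satisfies $\phi(I)=0$ if and only if $I\subset K_\phi$.

The unit vectors $\pi_\phi(v)\xi$, for monomials $v$ with $x\in v^*v$, span a dense subspace. Their inner products lie in $\mathbb T\cup\{0\}$, so up to scalars they form an orthonormal basis. We call it the *standard basis*. The vector state of $\pi_\phi(v)\xi$ is $v\cdot\phi$. The algebra $D$ acts diagonally in this basis, and $Y(K_\phi)=\overline{[x]}$.

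**Proposition 4.2.** *The primitive ideals of $A$ are exactly the $K_\phi$ with $\phi$ maximal. Two primitive ideals $P,Q$ have $Y(P)=Y(Q)$ if and only if $P=\gamma_z(Q)$ for some $z$.*

*Proof.* We first show that a maximal $\phi=(x,S,\chi)$ is pure. Suppose $\phi=\frac12(\rho+\rho')$ for states $\rho,\rho'$. Then $\rho(u)=\phi(u)$ for every monomial $u$ with $|\phi(u)|=1$. In particular, $\rho$ extends evaluation at $x$, so it kills the monomials that do not fix $x$.

If $v$ fixes $x$ and $d(v)\notin S$, maximality gives $[u]\in\Gamma_{x,S}$ with $[u^*vu]=t[v]$ and $t\neq1$. Then $\rho(v)=\rho(u^*vu)=t\rho(v)$, so $\rho(v)=0$. Hence $\rho=\phi$, and $K_\phi$ is primitive.

Next we recall two standard facts about compact group actions.

(a) *If $\gamma_z(I)\subset I$, then $\gamma_z(I)=I$.* This holds because $z^{-1}$ is a limit of nonnegative powers of $z$.

(b) *If a primitive ideal $P$ contains $\bigcap_w\gamma_w(I)$, then it contains some $\gamma_z(I)$.* Since $P$ is prime, repeated subdivision of $\mathbb T^k$ gives closed cubes $L_n$ decreasing to a point $z$, with $P\supset\bigcap_{w\in L_n}\gamma_w(I)$. Take a positive $a\in\gamma_z(I)$ and $\varepsilon>0$. For large $n$, the element $a$ is within $\varepsilon$ of $\gamma_w(I)$ for every $w\in L_n$. So $(a-\varepsilon)_+$ lies in all these ideals, and hence in $P$. Thus $a\in P$.

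If $Y(P)=Y(Q)$, then Lemma 3.3 and (b) give $P\supset\gamma_z(Q)\supset\gamma_{zw}(P)$ for some $z,w$. By (a), $P=\gamma_z(Q)$. The converse holds because $\gamma$ fixes $D$.

Finally, let $P$ be primitive and $Y=Y(P)$, a nonempty set. If $q,q'\in\mathcal B$ meet $Y$, then $qAq'\not\subset P$, so some monomial moves a point of $q'\cap Y$ into $q$. By Baire's theorem, $Y=\overline{[x]}$ for some $x$. For a maximal $\phi$ over $x$ we obtain $P=\gamma_z(K_\phi)=K_{\bar z\phi}$ for some $z$. ∎

## 5. Proof of Theorem A

For an ideal $I$, the set $C_I$ is closed and satisfies (I). It satisfies (S) by (3), because $z\mapsto\phi(\gamma_z(a))$ is continuous and nonnegative for $a\in I_+$.

By Proposition 4.2, $I=\bigcap_{\phi\in C_I}K_\phi$. Hence $I\subset I'$ if and only if $C_I\supset C_{I'}$. It remains to prove that $C_{J_C}=C$ for every admissible $C$.

**Step 1.** *If $\phi=(x,S,\chi)$ and $S\supset R_x$, then $\phi\in C$ if and only if $\phi|_{R_x}\in C$.*

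"If" follows from (S). For the converse, let
$$L=\{z\in\mathbb T^k:\ z|_{P_x}=\omega(\cdot,p)\text{ for some }p\in P_x\}.$$
This is a subgroup with annihilator $R_x$, so it is dense in $R_x^\perp$. For $z\in L$ we have $z\phi=v\cdot\phi$, where $v$ fixes $x$ and has the corresponding degree $p$. So if $\phi\in C$, then (I) and closedness give $z\phi\in C$ for all $z\in R_x^\perp$. Now apply (S).

**Step 2.** *$C\subset C_{J_C}$.*

Let $\tau$ reject every element of $C$, let $\phi\in C$, and write $\pi=\pi_\phi$. The vector state of each standard basis vector lies in $C$, so it is rejected. Hence each basis vector in the range of $\pi(q)$ is an eigenvector of some $\pi(u_i)$, with an eigenvalue $t\in\mathbb T$ satisfying $|t-1|\ge\varepsilon$.

Let $E_i$ project onto the closed span of the basis vectors with this property for $u_i$. An eigenvector of a contraction with unimodular eigenvalue is also an eigenvector of its adjoint. So $E_i$ commutes with $\pi(q-u_i)$, and
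$$\sum_i\pi\big((q-u_i)^*(q-u_i)\big)\ \ge\ \varepsilon^2\sum_iE_i\ \ge\ \varepsilon^2\pi(q).$$
Thus $\pi(b_\tau)=0$, and $J_C\subset K_\phi$.

**Step 3.** *$C_{J_C}\subset C$.*

Let $\psi=(x,S,\chi)$ vanish on $J_C$. It is the restriction of a phased path with group $S+R_x$. Both $C$ and $C_{J_C}$ satisfy (S), so we may assume that $S\supset R_x$.

For each $p\in R_x$, choose a scalar multiple $w_p$ of some $u_{m,n}$ with $m-n=p$ such that $\psi(w_p)=1$. Choose finite sets $F_j$ increasing to $R_x$, and a decreasing neighbourhood base $q_j\in\mathcal B$ at $x$. Let $\tau_j$ be the test given by $q_j$, by $\varepsilon=1/j$, and by the $w_p$ with $p\in F_j$.

Then $\psi(b_{\tau_j})\ge j^{-2}$, so $b_{\tau_j}\notin J_C$. Hence some $\phi_j\in C$ is not rejected by $\tau_j$. This means that $\phi_j(q_j)=1$ and that, for each $p\in F_j$, either $\phi_j(w_p)=0$ or $|\phi_j(w_p)-1|<1/j$.

Let $\phi$ be a weak\* cluster point of $(\phi_j)$. It takes the value $1$ on every $q_j$, so it is a state. By Proposition 4.1 and closedness, $\phi=(x,S',\chi')\in C$. Moreover $\phi(w_p)\in\{0,1\}$ for all $p\in R_x$. Thus $\chi'$ and $\chi$ agree on $\Gamma_{x,S'\cap R_x}$.

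Since $\Gamma_{x,R_x}$ is central, the formula
$$\chi''(gh)=\chi'(g)\chi(h)\qquad(g\in\Gamma_{x,S'},\ h\in\Gamma_{x,R_x})$$
defines a phased path $\phi''=(x,S'+R_x,\chi'')$. It extends $\phi$, so it lies in $C$ by (S). By Step 1, $\psi|_{R_x}=\phi''|_{R_x}\in C$. By Step 1 again, $\psi\in C$. ∎

The tests are modelled on the basic neighbourhoods used in [CN1] for abelian isotropy. The states in Proposition 4.1 are analogues of the compatible states of Pitts [Pi].

## 6. Proof of Theorem B

**(1)** By Proposition 4.2, only the stabiliser remains to be computed. Replacing $A$ by $A_Y$, we may assume that $Y=X$ contains a dense orbit. The primitive ideals $P$ with $Y(P)=X$ have a common stabiliser $H$, which is a closed subgroup of $\mathbb T^k$. We show that $Z(X)=H^\perp$. We use twice that the arc $\{t\in\mathbb T:|t-1|\le\frac12\}$ contains no nontrivial subgroup.

*Proof that $Z(X)\subset H^\perp$.* Let $u$ be an almost central cycle of degree $p$, and put $q=u^*u$. Then $u$ fixes every point of $q$. Otherwise some nonzero $e\le q$ in $\mathcal B$ is orthogonal to $ueu^*$, which gives $\|ue-eu\|=1$.

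Choose $x\in q$ with dense orbit. Every germ at $x$ has a representative in $qAq$, so $|\omega(p,p')-1|\le\frac12$ for all $p'\in P_x$. Hence $p\in R_x$. Let $\phi$ be maximal over $x$, and multiply $u$ by a scalar so that $\phi(u)=1$.

Each standard basis vector in the range of $\pi_\phi(q)$ has the form $\eta=\pi_\phi(v)\xi$ with $v\in qAq$. It satisfies
$$\|\pi_\phi(u)\eta-\eta\|=\|\pi_\phi(uv-vu)\xi\|\le\tfrac12 .$$
The unit vector $\pi_\phi(u)\eta$ is either proportional or orthogonal to $\eta$, so it is proportional. Therefore the spectrum of $u$ in $q(A/K_\phi)q$ lies in the arc and contains $1$.

For $z\in H$, the map $\gamma_z$ induces an automorphism of this corner sending $u$ to $z^pu$. So the group $\{z^p:z\in H\}$ lies in the arc, and is trivial.

*Proof that $H^\perp\subset Z(X)$.* Up to scalars there are countably many monomials, and each has a closed set of fixed points. The points with dense orbit form a dense $G_\delta$. By Baire's theorem, we can choose $x$ with dense orbit that lies on the boundary of none of these fixed sets. Every monomial fixing $x$ then fixes a neighbourhood of $x$ pointwise.

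Let $\phi=(x,S,\chi)$ be maximal, and let $p\in H^\perp$. Since $S^\perp\subset H$, we have $p\in S$. Choose a monomial $u$ of degree $p$ with $\phi(u)=1$. We claim that, for small $q$,
$$|(v\cdot\phi)(u)-1|\le\tfrac14\quad\text{for all monomials $v$ with }v\cdot x\in q.\tag{4}$$

If not, there are monomials $v_j$ violating this inequality with $v_j\cdot x\to x$. If a monomial $w$ does not fix $x$, then $(v_j\cdot\phi)(w)=0$ for large $j$. If $w$ fixes $x$, then it fixes $v_j\cdot x$ for large $j$, and so
$$[v_j^*wv_j]=\kappa_j(w)[w]\quad\text{for some }\kappa_j(w)\in\mathbb T .$$
For given $w,w'$ fixing $x$ and all large $j$, we have $\kappa_j(ww')=\kappa_j(w)\kappa_j(w')$. By Lemma 3.1, we also have $\kappa_j(w)=\kappa_j(w')$ for large $j$ if $d(w)=d(w')$. After passing to a subsequence, there is therefore $z\in\mathbb T^k$ with $\kappa_j(w)\to z^{d(w)}$ for every $w$ fixing $x$. Thus $v_j\cdot\phi\to z\phi$.

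Each $v_j\cdot\phi$ kills $K_\phi$, so $z\phi$ does too. Hence $\gamma_z(K_\phi)\subset K_\phi$, and $z\in H$ by fact (a). Then $(v_j\cdot\phi)(u)\to z^p=1$, a contradiction. This proves (4).

By (4), $u$ fixes every point of $[x]\cap q$, and hence every point of $q$. So $u'=uq$ is a unitary in $qAq$. Also by (4), $\pi_\phi(u')$ is diagonal and $\|\pi_\phi(u'-q)\|\le\frac14$. Thus $\|\pi_\phi(u'v-vu')\|\le\frac12$ for all monomials $v\in qAq$.

By Lemma 3.3, $\pi_\phi$ is faithful on $A^\gamma$, so it is isometric on homogeneous elements. Hence $u'$ is an almost central cycle of degree $p$.

**(2)** All ideals are gauge-invariant if and only if all primitive ideals are. By (1), this happens exactly when $Z(Y)=\{0\}$ for all orbit closures $Y$. An almost central cycle $u$ over an arbitrary closed invariant set maps to one over $\overline{[x]}$, for any $x\in u^*u$. This proves (2).

**(3)** Combine (2) with Lemma 3.3. ∎

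**Example 6.1.** Let $E$ be the 1-graph with vertices $v_0,v_1,\dots$ and two edges $a_j,b_j$ from $v_j$ to $v_{j-1}$. Fix $t_j\in\mathbb T$, and let $\theta:E\to\mathbb T$ be the functor with $\theta(a_j)=1$ and $\theta(b_j)=t_j$. Take
$$\Lambda=E\times\mathbb N,\qquad c\big((\mu,m),(\nu,n)\big)=\theta(\nu)^m,\qquad\mathcal E=\operatorname{FE}(\Lambda).$$
All orbits are dense, and $P_x=R_x=\{0\}\times\mathbb Z$ for every $x$, whatever the $t_j$.

Put $U_j=s_{(v_j,1)}$. Cutting down and conjugating shows that $(0,m)\in Z(X)$ if and only if some $U_j^m$ is almost central. For $\mu,\nu\in v_jE$, conjugation by $U_j^m$ multiplies $s_\mu s_\nu^*$ by $(\theta(\mu)\overline{\theta(\nu)})^m$. These scalars are the finite products $\prod_{i>j}t_i^{m\epsilon_i}$ with $\epsilon_i\in\{0,\pm1\}$. Therefore
$$Z(X)=\Big\{(0,m):\sum_j|t_j^m-1|<\infty\Big\}.$$
The algebra is simple for $t_j=e^{i/j}$, and has a circle of primitive ideals for $t_j=e^{i/j^2}$. This agrees with the classical innerness criterion for product-type automorphisms of the CAR algebra.

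## 7. Proof of Theorem C

We use the type semigroup, as in [RaS, BL]. Playing exponential doubling against polynomial growth is a classical idea in the theory of paradoxical decompositions [W]. Here the orbits may grow exponentially. Lemma 7.1 shows that only the growth of the set of *degrees* matters.

Let $\mathcal N=C_c(X,\mathbb N)\subset D$, and let $F\subset\mathbb Z^k$. Write $f\sim_Fg$ if there are finitely many monomials $u_i$ with degrees in $F$ such that
$$f=\sum_iu_i^*u_i,\qquad g=\sum_iu_iu_i^* .$$
Write $f\preceq_Fg$ if $f\sim_Fg'\le g$ for some $g'$. We write $p$ for $\{p\}$, and omit $F$ when $F=\mathbb Z^k$. Both relations are compatible with addition.

Suppose $\sum_ie_i\le\sum_jf_j$ with $e_i,f_j\in\mathcal B$. Working on the atoms of the ring these sets generate, we find $e_{ij}\in\mathcal B$ with $e_i=\sum_je_{ij}$ and $\sum_ie_{ij}\le f_j$. Cutting monomials by these projections and composing them shows that
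$$f\preceq_Fg\preceq_{F'}h\quad\Longrightarrow\quad f\preceq_{F+F'}h .$$
The same holds for $\sim$.

Let $M$ be an algebra as in Lemma 3.2. Denote the units of its matrix summands by $1_l\in\mathcal B$, and their unnormalised traces by $\operatorname{tr}_l$. Elements of $\mathcal N\cap M$ commute with the diagonal matrix units, so they are diagonal with entries in $\mathbb N$.

If $f,g\in\mathcal N\cap M$ and $\operatorname{tr}_lf\le\operatorname{tr}_lg$ for all $l$, then matching diagonal matrix units, counted with multiplicity, gives $f\preceq_0g$. Conversely, $f\preceq_0g$ implies these inequalities in any $M$ containing $g$ and the monomials involved. Hence, for $n\geq1$,
$$nf\preceq_0ng\quad\Longrightarrow\quad f\preceq_0g.\tag{5}$$

**Lemma 7.1.** *Let $F$ be finite and nonempty, and let $n\ge1$. If $n|F|f\preceq_Fng$, then $f\preceq_Fg$.*

*Proof.* Sorting the monomials by degree gives
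$$n|F|f=\sum_{p\in F}a_p,\qquad a_p\sim_pb_p,\qquad\sum_{p\in F}b_p\le ng .$$
Choose $M$ containing all the $a_p$. For each summand $l$, there is $p(l)\in F$ with $\operatorname{tr}_la_{p(l)}\ge n\operatorname{tr}_lf$. Put $f_p=\sum_{l:\,p(l)=p}1_lf$. Then $f=\sum_pf_p$ and $nf_p\preceq_0a_p$, so $nf_p\preceq_pb_p$.

In particular, $f_p\sim_ph_p$ for some $h_p\in\mathcal N$. Now $nh_p\sim_{-p}nf_p\preceq_pb_p$, so $nh_p\preceq_0b_p$. Summing gives $n\sum_ph_p\preceq_0ng$. By (5), $f\sim_F\sum_ph_p\preceq_0g$. ∎

**Proposition 7.2.** *Let $0\neq e\in\mathcal B$. If no invariant content has $m(e)=1$, then $2e\preceq e$.*

*Proof.* We use Tarski's theorem [W, Theorem 9.1]: if an element $e$ of a commutative monoid satisfies $(n+1)e\not\le ne$ for all $n$ in the algebraic preorder, then some additive map to $[0,\infty]$ sends $e$ to $1$.

Such a map on $\mathcal N/\!\sim$ would give an invariant content with $m(e)=1$. So $(n+1)e\preceq ne$ for some $n\ge1$. It follows that $2ne\preceq_Fne$ for some cube $F=\{-N,\dots,N\}^k$. Iterating,
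$$2^jne\preceq_{F_j}ne,\qquad F_j=\{-jN,\dots,jN\}^k .$$
Choose $j$ with $2^j\ge2(2jN+1)^k=2|F_j|$. Then $n|F_j|(2e)\preceq_{F_j}ne$, and Lemma 7.1 gives $2e\preceq e$. ∎

**Proof of Theorem C(1).** Suppose that no invariant content has $m(e)=1$. Then there are monomials with $\sum u_i^*u_i=2e$ and $\sum u_iu_i^*\le e$. Write $u_i^*u_i=e_{1i}+e_{2i}$ in $\mathcal B$, with $\sum_ie_{1i}=\sum_ie_{2i}=e$. The elements $\sum_iu_ie_{1i}$ and $\sum_iu_ie_{2i}$ are isometries in $eAe$ with orthogonal ranges. So $e$ is properly infinite.

Suppose instead that $m(e)=1$. Then $m$ defines a Borel probability measure on $e$, preserved by the monomials in $eAe$. Let $\phi_x=(x,\{0\},1)\in\Phi$. By Lemma 3.1, the map $x\mapsto\phi_x$ is continuous. So $\rho=\int_e\phi_x\,dm(x)$ is a state of $eAe$. For monomials $u,v\in eAe$, the identity $u\cdot\phi_x=\phi_{u\cdot x}$ gives
$$\rho(uv)=\int_{uu^*}\phi_y(uv)\,dm(y)=\int_{u^*u}\phi_x(vu)\,dm(x)=\rho(vu).$$
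So $\rho$ is a trace. ∎

Aperiodicity is normally used to find projections in hereditary subalgebras. It is not available here, since a simple twisted algebra can have only periodic paths. The next lemma takes its place.

**Lemma 7.3.** *Suppose that all ideals of $A$ are gauge-invariant, and that $2e\preceq e$ for all $e\in\mathcal B$. Then for every nonzero $a\in A_+$, the algebra $\overline{aAa}$ contains a projection equivalent to a nonzero element of $\mathcal B$.*

*Proof.* By Lemma 3.3, the ideal generated by $a$ contains a nonzero $e\in\mathcal B$. Since $e$ is a projection, $e=\sum_{i=1}^nb_i^*ab_i$ for some $b_i\in A$. Choose linear combinations $a_{ij}$ of monomials with
$$\|a_{ij}-b_i^*ab_j\|<\frac1{4n^2},\qquad\sum_ia_{ii}=e .$$
To arrange the equality, approximate the first $n-1$ diagonal terms more closely and solve for the last. Let $W$ be the finite set of monomials used, and let $F$ be the set of their degrees.

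Fix $x\in e$. The set $O=[x]\cap e$ is infinite, because $2e\preceq e$ gives an injection $O\sqcup O\to O$. For $y\in O$, choose a monomial $v_y=ev_y$ with $v_y\cdot x=y$. For $p\in F\cap P_x$, choose a monomial $w_p$ of degree $p$ fixing $x$. By Lemma 3.1, for each $y$ and for small $q$,
$$qv_y^*a_{ii}v_yq=\sum_{p\in F\cap P_x}t_{i,p}(y)\,qw_pq ,$$
where the scalars $t_{i,p}(y)$ do not depend on $q$ and are bounded independently of $y$. By compactness, there is an infinite $O'\subset O$ on which each function $t_{i,p}$ varies by less than $1/(4n|F|)$.

The elements of $W$ act by finitely many injective partial maps. So we can choose $y_1,\dots,y_n\in O'$ such that no element of $W$ sends $y_j$ to $y_i$ for $i\ne j$. Put $v_i=v_{y_i}$. For small $q$ we have $qv_i^*a_{ij}v_jq=0$ whenever $i\ne j$. We also have $\sum_iqv_1^*a_{ii}v_1q=q$, and therefore
$$\Big\|\sum_iqv_i^*a_{ii}v_iq-q\Big\|\le\sum_{i,p}|t_{i,p}(y_i)-t_{i,p}(y_1)|\le\tfrac14 .$$

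Thus $b=\sum_ib_iv_iq$ satisfies $\|b^*ab-q\|\le\frac12$, so $b^*ab$ is invertible in $qAq$. The element $V=a^{1/2}b(b^*ab)^{-1/2}$ has $V^*V=q$ and $VV^*\in\overline{aAa}$. ∎

**Proof of Theorem C(2).** We use two results of Kirchberg and Rørdam.

- In a purely infinite algebra, every nonzero projection is properly infinite [KR, Theorem 4.16].
- An algebra is purely infinite if every nonzero hereditary subalgebra of every quotient contains an infinite projection [KR, Proposition 4.7].

If $0<m(e)<\infty$ for some invariant content $m$ and some $e\in\mathcal B$, then $eAe$ has a tracial state by (1). So $A$ is not purely infinite.

Otherwise, Proposition 7.2 gives $2e\preceq e$ for all $e\in\mathcal B$. Every quotient of $A$ is some $A_Y$, and it inherits both hypotheses of Lemma 7.3. Its nonzero diagonal projections are properly infinite, as in the proof of (1). By Lemma 7.3, each of its nonzero hereditary subalgebras contains an infinite projection. So $A$ is purely infinite. ∎

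**Proof of Theorem C(3).** The ideals of a simple algebra are gauge-invariant. If $A$ is simple and not purely infinite, then by (2) and (1) some nonzero corner $eAe$ has a tracial state. This trace is faithful by simplicity, so $eAe$ is stably finite. Since $e$ is full and $A$ is separable, $A\otimes\mathcal K\cong eAe\otimes\mathcal K$. Hence $A$ is stably finite. ∎

All these algebras are nuclear and satisfy the UCT [SWW]. So Theorems B(3) and C(2) determine exactly when $C^*(\Lambda,c;\mathcal E)$ satisfies the hypotheses of the Kirchberg–Phillips theorem: every orbit is dense, $Z(X)=\{0\}$, and no invariant content takes a finite nonzero value.
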